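\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Treewidth, convexity, and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maria and Purcell proved that every closed hyperbolic 3-manifold has a triangulation whose treewidth is bounded linearly by the volume. We give a short proof directly from the thick-thin decomposition. By convexity, one well-chosen derived subdivision of a Voronoi tessellation makes the boundary of the thin part a normal surface. The Euclidean algorithm then cuts each Margulis tube into a chain of balls. The proof uses neither crushing nor Heegaard splittings, and does not assume the J{\o}rgensen--Thurston triangulation theorem. It also bounds pathwidth, and applies to non-orientable and cusped manifolds.
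\end{abstract}

\maketitle

\section{Introduction}

Many questions about a triangulated 3-manifold can be answered quickly when the dual graph of the triangulation has small \emph{treewidth}; see for example \cite{BurtonDowney}. One would therefore like to know which manifolds have such triangulations. For hyperbolic manifolds, Maria and Purcell \cite{MariaPurcell} showed that small volume is enough, even though a bound on volume gives no bound on the number of tetrahedra. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{Thm:Main}
There is a universal constant $c>0$ such that every closed hyperbolic 3-manifold $M$, orientable or not, has a triangulation of treewidth at most $c\cdot\vol(M)$.
\end{theorem}

We know of two earlier proofs. Both begin with the theorem of J{\o}rgensen and Thurston \cite[Chapter~5]{Thurston} that a neighbourhood of the thick part of $M$ can be triangulated with $O(\vol(M))$ tetrahedra. The detailed proof of that theorem is the subject of a paper of Kobayashi and Rieck \cite{KobayashiRieck}. Its difficulty is that a Voronoi cell may meet the thick part in several handlebodies, which must be controlled and then cut into balls in a compatible way.

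From there, Maria and Purcell crush normal surfaces \cite{JR:0Eff} until each boundary torus has one vertex, attach layered solid tori \cite{JR:Layered}, and follow the carving-width through these operations. Husz\'ar \cite{Huszar} instead amalgamates a generalised Heegaard splitting to bound the Heegaard genus. He then applies a theorem of Husz\'ar and Spreer \cite{HuszarSpreer}, which rests on the theory of layered triangulations of handlebodies. This gives the stronger conclusion that the pathwidth is $O(\vol(M))$.

The proof below uses none of these results. Apart from textbook facts about convex polyhedra, surfaces and solid tori, its only input is the thick-thin decomposition. It recovers the bound on pathwidth, and covers cusped manifolds as well; see Theorem~\ref{Thm:Full}.

\subsection{Convexity and spanning trees}

We keep the plan of \cite{MariaPurcell}, which is to decompose the thick part and then fill in the tubes. Each half is reduced to one observation.

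The first is that the Voronoi cells should be subdivided \emph{before} the thin part is removed. Take a derived subdivision in which the new vertex of a cell is placed inside the thin part whenever this is possible. Since the components of the thin part are convex, their boundary then meets each tetrahedron in at most one triangle or quadrilateral. What remains is a union of tetrahedra and prisms that already fit together, and no handlebodies appear.

The second is that there is no need to simplify the boundary tori. A spanning tree of the 1-skeleton can play the role of the single vertex, and the Euclidean algorithm can be run on two edges outside the tree. Each step contributes one ball, whose complexity is linear in that of the torus.

Several ingredients are borrowed. The Voronoi tessellation and the packing argument that counts its cells go back to J{\o}rgensen and Thurston, and Kobayashi and Rieck already use the convexity of tubes, to analyse their handlebodies. Adapting a derived subdivision to a subset is a standard device of piecewise linear topology \cite{RourkeSanderson}; see Adiprasito and Benedetti \cite{AdiprasitoBenedetti} for its use in a convex setting. The Euclidean algorithm is the mechanism behind the layered solid tori of Jaco and Rubinstein \cite{JR:Layered}. We express it using the edge swaps of Lackenby and Purcell \cite{LackenbyPurcell}, starting from a tree-cotree decomposition \cite{Eppstein}.

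\subsection{Outline}

Section~\ref{Sec:Treewidth} contains definitions, and the one fact about treewidth that we need. We cut up solid tori in Section~\ref{Sec:Chain} and the thick part in Section~\ref{Sec:Thick}. The pieces are assembled in Section~\ref{Sec:Assembly}.

\section{Cell decompositions and treewidth}\label{Sec:Treewidth}

As in \cite{MariaPurcell}, a \emph{triangulation} of a compact 3-manifold is a description of it as finitely many tetrahedra with faces glued in pairs by affine maps. Two faces of the same tetrahedron may be glued. The \emph{dual graph} has a node for each tetrahedron and an arc for each gluing.

\begin{definition}
A \emph{tree decomposition} of a graph is a family of sets of nodes, called \emph{bags}, indexed by the nodes of a tree. Every node, and the two ends of every arc, must lie in some bag, and the bags containing any given node must span a subtree. The \emph{width} is the largest number of nodes in a bag, minus one. The \emph{treewidth} of the graph is the least width of a tree decomposition. The \emph{pathwidth} is the least width when the tree is required to be a path, so it is at least the treewidth. The treewidth and pathwidth of a triangulation are those of its dual graph.
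\end{definition}

It is convenient to work with more general cells. A \emph{cell decomposition} is a finite CW structure in which each 2-cell is a polygon attached side by side along edges, and each 3-cell is a ball whose boundary sphere is tiled by copies of 2-cells, its \emph{faces}. Monogons, bigons and self-identifications are allowed. The \emph{size} of a 3-cell is the total number of sides of the polygons in this tiling. For example, a tetrahedron has size $12$ and a triangular prism has size $18$.

\begin{lemma}\label{Lem:Levels}
Suppose that the 3-cells of a cell decomposition of a compact 3-manifold are sorted into levels $0,1,2,\dots$, so that cells sharing a face lie in equal or consecutive levels. If the cells in each level have total size at most $s$, then the manifold has a triangulation of pathwidth less than $2s$.
\end{lemma}

\begin{proof}
Cone each 2-cell from an interior point, and then each 3-cell from an interior point. A 3-cell of size $r$ becomes $r$ tetrahedra, so each level has at most $s$ tetrahedra. Glued tetrahedra lie in the same 3-cell, or in 3-cells sharing a face. Hence we may take the $i$-th bag to consist of the tetrahedra in levels $i$ and $i+1$.
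\end{proof}

\section{A solid torus is a chain of balls}\label{Sec:Chain}

In this section $W$ is a solid torus or a solid Klein bottle, so $\pi_1(W)\cong\ZZ$. Its boundary $S$ is given an arbitrary cell decomposition, whose 1-skeleton $G_0$ has $n$ edges. Recall that a non-separating simple closed curve in $S$ that is null-homotopic in $W$ bounds a \emph{meridian disc}, which cuts $W$ into a ball.

A \emph{spine} of $S$ is an embedded graph whose complement is an open disc. Cutting $S$ along a spine gives a polygon. An \emph{edge swap} adds a diagonal of this polygon to the spine, and deletes an old edge that has the two halves of the polygon on its two sides. The two halves, joined along the deleted edge, again form a disc. So the result is a spine with the same vertices and the same number of edges.

\begin{lemma}\label{Lem:Euclid}
There are spines $G_1,\dots,G_k$, with the same vertices as $G_0$, such that $G_1\subset G_0$, consecutive spines differ by an edge swap, and $G_k$ contains the boundary of a meridian disc.
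\end{lemma}

\begin{proof}
Let $A$ be a spanning tree of $G_0$. Since $S-A$ is connected, as long as there is more than one face, some edge outside $A$ has different faces on its two sides. Delete such edges one at a time to obtain a spine $G_1\supset A$. Since $\chi(S)=0$, it has exactly two edges outside $A$.

An oriented edge $e$ with its ends on $A$ can be closed up by a path in $A$. Let its \emph{weight} $w(e)\in\ZZ$ be the class of the resulting loop in $\pi_1(W)$. Given a spine $A\cup a\cup b$, name and orient the two edges so that $w(a)\geq w(b)\geq 0$. If $w(b)=0$, the unique cycle in $A\cup b$ is null-homotopic in $W$. It lies in a spine, so it does not separate $S$. It therefore bounds a meridian disc, and we stop.

Suppose $w(b)>0$. Reading around the polygon, and skipping the edges of $A$, gives a cyclic word $r$ in which each of $a$ and $b$ occurs twice, with exponents $\pm1$. We have $\pi_1(S)=\langle a,b\mid r\rangle$. As $r$ has total weight zero, the exponents change sign at least twice around the word. One of these changes is between an $a$ and a $b$, for otherwise $r$ would have the form $xx^{-1}yy^{-1}$ and $\pi_1(S)$ would be free.

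Let $a'$ be the diagonal that cuts off these two sides, together with the edges of $A$ between them. Then $|w(a')|=w(a)-w(b)$. Each half of the polygon has one side labelled $a$, so replacing $a$ by $a'$ is an edge swap. It lowers the sum of the absolute values of the two weights, so after finitely many swaps we stop.
\end{proof}

\begin{proposition}\label{Prop:Chain}
The cell decomposition of $S$ extends over $W$, with 3-cells $B_1,\dots,B_{k+1}$ of size at most $16n$. Only $B_1$ has faces on $S$, and $B_i$ shares a face with $B_j$ only if $|i-j|\leq1$.
\end{proposition}

\begin{proof}
Take the spines of Lemma~\ref{Lem:Euclid}, and put $G_{k+1}=G_k$. Write $W$ as the union of a collar $S\times[0,k]$, where $S\times\{0\}=S$, and a smaller copy $W'$ of $W$. Cut $W$ along the following 2-cells:
\begin{itemize}
\item the faces of the graph $G_i\cup G_{i+1}$ on $S\times\{i\}$, for $0\leq i\leq k$;
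\item the rectangles $e\times[i-1,i]$, for $e$ an edge of $G_i$ and $1\leq i\leq k$;
\item a meridian disc $D$ of $W'$ with boundary in $G_k\times\{k\}$.
\end{itemize}
What is left are the open balls $B_i=(S-G_i)\times(i-1,i)$ for $1\leq i\leq k$, and $B_{k+1}=\operatorname{int}(W')-D$. They are adjacent as claimed.

Each $G_i$ has at most $n$ edges, and each $G_i\cup G_{i+1}$ has at most $n+1$. For $i\leq k$, the top and the bottom of $B_i$ therefore contribute at most $2(n+1)$ each to its size, and there are at most $2n$ rectangles around it. The total is at most $12n+4\leq16n$. The faces of $B_{k+1}$ are the polygon of $G_k$ and two copies of $D$, so its size is at most $4n$.
\end{proof}

\section{Cutting out the thin part}\label{Sec:Thick}

\subsection{Hyperbolic manifolds}

Let $M=\HH^3/\Gamma$ have finite volume, where $\Gamma$ is a discrete, torsion-free group of isometries. Let $\Gamma^+$ be its orientation-preserving subgroup. We use the thick-thin decomposition of $\HH^3/\Gamma^+$ in the following form; see \cite[Chapter~D]{BenedettiPetronio} or \cite[Chapter~5]{Thurston}.

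\begin{theorem}[Thick-thin decomposition]\label{Thm:Margulis}
There is a universal constant $\mu>0$ such that each component of
\[
\Theta=\{x\in\HH^3 : d(x,\gamma x)<\mu \text{ for some } \gamma\in\Gamma^+-\{1\}\}
\]
is either an open tube $\{x: d(x,\ell)<R\}$ about the axis $\ell$ of a loxodromic element of $\Gamma^+$, or an open horoball covering a cusp.
\end{theorem}

Define the \emph{depth} of a point by $h(x)=d(x,\HH^3-\Theta)$. This function is $1$-Lipschitz, and it is $\Gamma$-invariant because $\Gamma^+$ is normal in $\Gamma$. On a tube it equals $R-d(x,\ell)$, and on a horoball it is the negative of a Busemann function. Thus \emph{$h$ is concave along geodesics in each component of $\Theta$}.

If $\gamma\in\Gamma-\{1\}$, then $\gamma^2\in\Gamma^+-\{1\}$ moves the point of $\HH^3-\Theta$ nearest to $x$ by at least $\mu$. By the triangle inequality $\mu\leq 2h(x)+2d(x,\gamma x)$, that is,
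\begin{equation}\label{Eqn:Displacement}
d(x,\gamma x)\geq \mu/2-h(x).
\end{equation}

\subsection{Decomposing thick parts}

Concavity is used through the following lemma.

\begin{lemma}\label{Lem:Normal}
Let $\Delta\subset\HH^3$ be a geodesic tetrahedron on which $h$ is concave. Split its vertices into two non-empty sets, spanning faces $F$ and $F'$. Suppose that $h>t$ at the vertices of $F$, and that $h<t$ on all of $F'$. Then there is a homeomorphism of $\Delta$, preserving each face, that takes $\Delta\cap\{h\leq t\}$ to the part of $\Delta$ on the $F'$ side of a plane separating $F$ from $F'$. This part is a tetrahedron or a triangular prism.
\end{lemma}

\begin{proof}
By concavity, $h>t$ on all of $F$. In the Klein model $\Delta$ is a Euclidean tetrahedron, and each point outside $F\cup F'$ lies on a unique segment $[x,y]$ with $x\in F$ and $y\in F'$. Along such a segment, the concave function $h$ starts above $t$ and ends below $t$, so it takes the value $t$ exactly once. The point where it does so depends continuously on $(x,y)$, by uniqueness and compactness.

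Reparametrise each segment, linearly on either side of this point, so as to move the point to the Euclidean midpoint. These midpoints form a plane section of $\Delta$ separating $F$ from $F'$, so we obtain the required homeomorphism.
\end{proof}

\begin{proposition}\label{Prop:Thick}
There is a universal constant $K$ such that $M$ contains a compact submanifold $X$ with the following properties.
\begin{enumerate}
\item The closure of each component of $M-X$ is a solid torus, a solid Klein bottle, or a cusp.
\item $X$ has a cell decomposition into at most $K\vol(M)$ tetrahedra and triangular prisms.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eps=\mu/14$. Take a maximal subset of $M$ whose points are pairwise at distance at least $\eps$, and let $P\subset\HH^3$ be its preimage. Then $P$ is locally finite, and every point of $\HH^3$ is at distance less than $\eps$ from $P$. So the Voronoi regions
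\[
V_p=\{x\in\HH^3 : d(x,p)\leq d(x,q)\text{ for all } q\in P\}\subset B(p,\eps),\qquad p\in P,
\]
are compact convex polyhedra, which tile $\HH^3$ face to face. We refer to these polyhedra, and to their faces of all dimensions, as \emph{Voronoi cells}.

There are only countably many Voronoi cells, so we may choose $t\in(2\eps,3\eps)$ that is not the maximum of $h$ on any of them. Call a cell \emph{deep} if this maximum exceeds $t$; on every other cell, $h<t$ throughout. Cells have diameter less than $t$, so a cell that meets $\{h\geq t\}$ lies in a single component of $\Theta$. Define
\[
X=\{h\leq t\}/\Gamma .
\]

\smallskip
\emph{The complement.} No tube of $\Theta$ has radius exactly $t$, since $t$ would then be the maximum of $h$ on a cell meeting the axis. So the components of $\{h\geq t\}$ are closed horoballs and closed tubes of positive radius. The stabiliser of a tube acts freely and discretely on its axis, so it is infinite cyclic, and the quotient of the tube is a disc bundle over a circle. This proves~(1).

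\smallskip
\emph{The decomposition.} Choose a point $\hat\sigma$ in the relative interior of each Voronoi cell $\sigma$, in such a way that
\[
h(\hat\sigma)>t \quad\text{whenever $\sigma$ is deep.}
\]
This is possible because the relative interior is dense in $\sigma$. The stabiliser of a cell is finite, hence trivial, so the choices can be made $\Gamma$-equivariantly. Form the derived subdivision, which has a geodesic tetrahedron $\Delta$ with vertices $\hat\sigma_0,\dots,\hat\sigma_3$ for each chain of cells $\sigma_0\subset\sigma_1\subset\sigma_2\subset\sigma_3$ with $\dim\sigma_i=i$. Since $\Gamma$ preserves the dimensions of cells, each such tetrahedron embeds in $M$.

If $\sigma_3$ is not deep, then $\Delta\subset\{h<t\}$. If $\sigma_3$ is deep, then $h$ is concave on $\Delta$; let $j$ be least such that $\sigma_j$ is deep. When $j=0$, all four vertices have depth greater than $t$, so $\Delta\subset\{h>t\}$. When $j>0$, the vertices $\hat\sigma_j,\dots,\hat\sigma_3$ have depth greater than $t$. The face spanned by the other vertices \emph{lies in $\sigma_{j-1}$, which is not deep}, so $h<t$ on the whole of that face. Hence Lemma~\ref{Lem:Normal} applies.

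In every case $\Delta\cap\{h\leq t\}$ is empty, a tetrahedron, or a prism. The faces of these pieces lie on $\{h=t\}$ or are the intersections of $\{h\leq t\}$ with triangles of the subdivision. So the pieces meet face to face, and decompose $X$.

\smallskip
\emph{The count.} Write $\beta(r)$ for the volume of a ball of radius $r$ in $\HH^3$. Call $p\in P$ \emph{shallow} if $h(p)\leq6\eps$. By \eqref{Eqn:Displacement}, a shallow point is at distance at least $\eps$ from its own translates, and hence from all other points of $P$. The balls of radius $\eps/2$ about shallow points are therefore disjoint, and there are at most $\vol(M)/\beta(\eps/2)$ orbits of shallow points.

Suppose that $V_p$ meets $\{h\leq t\}$, so that $h(p)<4\eps$. If $V_q$ meets $V_p$, then $d(p,q)<2\eps$. Thus $p$ and all such $q$ are shallow, and their disjoint balls lie in $B(p,5\eps/2)$. It follows that $V_p$ has at most $f=\beta(5\eps/2)/\beta(\eps/2)$ two-dimensional faces. By Euler's formula it has at most $3f$ edges. Each edge occurs in four of the chains ending at $V_p$, so $V_p$ contains at most $12f$ tetrahedra of the subdivision. This proves~(2), with $K=12f/\beta(\eps/2)$.
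\end{proof}

\section{Triangulations of finite volume manifolds}\label{Sec:Assembly}

Let $\overline M$ be the compact manifold obtained from $M$ by truncating its cusps. When $M$ is closed we have $\overline M=M$, so the following result contains Theorem~\ref{Thm:Main}.

\begin{theorem}\label{Thm:Full}
For every complete hyperbolic 3-manifold $M$ of finite volume, $\overline M$ has a triangulation of pathwidth, and hence treewidth, less than $288K\vol(M)$.
\end{theorem}

\begin{proof}
Take $X$ as in Proposition~\ref{Prop:Thick}, with $N\leq K\vol(M)$ three-dimensional cells. These have total size at most $18N$, and $X$ has at most $9N$ edges. Put all of these cells in level $0$.

The manifold $\overline M$ is the union of $X$ and disjoint solid tori or solid Klein bottles $W$. Each $\bdy W$ inherits a cell decomposition from $X$, with $n_W$ edges say, and $\sum_W n_W\leq 9N$. Extend this decomposition over $W$ by Proposition~\ref{Prop:Chain}, and put the $i$-th ball of every chain in level $i$.

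Cells that share a face now lie in equal or consecutive levels. Each level $i\geq1$ has total size at most $16\sum_W n_W\leq144N$. Lemma~\ref{Lem:Levels}, with $s=144N$, completes the proof.
\end{proof}

\begin{remark}
In the cusped case, we may cone each component of $\bdy\overline M$ to an ideal vertex. This adds at most $18N$ tetrahedra to level $0$, so the same bound holds for a triangulation of $M$ itself, having both ideal and finite vertices.
\end{remark}

\begin{remark}
The constant is explicit. By work of Meyerhoff \cite{Meyerhoff} we may take $\mu=0.1$. Then $f<126$ and $\beta(\eps/2)>1.9\cdot10^{-7}$, so Theorem~\ref{Thm:Main} holds with $c=10^{13}$. We have made no attempt to optimise this.
\end{remark}

\end{document}
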